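\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title[Counting homomorphisms]{Counting homomorphisms from the Hawaiian earring group to small and large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HEG}{\operatorname{HEG}}
\newcommand{\HAG}{\operatorname{HAG}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\begin{abstract}
We sharpen Corson's dichotomy for the number of homomorphisms from the Hawaiian earring group to a group of cardinality less than continuum, and we determine what replaces it for larger groups. The quotients of the harmonic archipelago group are characterized by the solvability of certain systems of equations, and this counts the homomorphisms having a prescribed small image. For $\kappa=\kappa^{\aleph_0}$ we find all possible numbers of homomorphisms to a group of cardinality $\kappa$. At the continuum the dichotomy is independent of ZFC. We also construct a torsion-free quotient of the archipelago group which has cardinality $\aleph_1$ and no nontrivial divisible element.
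\end{abstract}

\maketitle

\begin{section}{Introduction}

The Hawaiian earring is a wedge of countably many circles whose diameters tend to zero. Its fundamental group $\HEG$ consists of infinite words in the loops $a_0,a_1,\ldots$ around the circles, and is the usual noncommutative counterpart of $\prod_{\omega}\mathbb{Z}$ (see \cite{E1}, \cite{CC1}). Collapsing all but the first $n$ circles gives a retraction $p_n$ onto a free group of rank $n$. Following Eda, a group $G$ is \emph{n-slender} if every homomorphism $\HEG\to G$ factors through some $p_n$. Killing all of the $a_n$ gives $\HAG$, the fundamental group of the harmonic archipelago \cite{CHM}. We write $\cc=2^{\aleph_0}$.

Corson \cite{Co} proved that if $|G|<\cc$ then $|\Hom(\HEG,G)|$ is $|G|$ when $G$ is n-slender and $2^{\cc}$ when it is not. This leaves open which subgroups occur as images and how often, how the two cases can be recognized within $G$, and which numbers occur for larger groups.

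A \emph{triangular system} over $G$ is a sequence of equations $x_n=w_n$ $(n\in\omega)$, where $w_n$ is a finite word in elements of $G$ and the unknowns $x_{n+1},x_{n+2},\ldots$. Call $G$ \emph{t-complete} if every such system has a solution in $G$. This is a version in several variables of the Higman-completeness of Herfort and Hojka \cite{HH}, which for abelian groups is equivalent to being cotorsion. Finitely many of the equations can always be solved by back substitution, so compact Hausdorff groups and $\aleph_1$-saturated groups are t-complete.

\begin{bigtheorem}\label{images} Let $G$ be a group.
\begin{enumerate}
\item $G$ is a quotient of $\HAG$ if and only if $G$ is t-complete and $|G|\leq\cc$.
\item If $G$ is t-complete then $|\Hom(\HEG,G)|=|\Hom(\HAG,G)|=|G|^{\cc}$. In general $|\Hom(\HAG,G)|=1+2^{\cc}\cdot\tau$, where $\tau$ is the number of nontrivial t-complete subgroups of $G$ of cardinality at most $\cc$.
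\item Suppose $|G|<\cc$. There are $2^{\cc}$ surjections $\HEG\to G$ if $G$ is generated by a nontrivial t-complete subgroup and finitely many further elements, and only countably many otherwise. Each homomorphism $\HEG\to G$ which factors through no $p_n$ shares its image, and its values on all the $a_n$, with $2^{\cc}$ others.
\end{enumerate}
\end{bigtheorem}

Thus a group of cardinality less than $\cc$ is n-slender exactly when it has no nontrivial t-complete subgroup, and the difficult case of Corson's theorem follows from (3). The count of surjections was known for finite groups \cite{CS}. The value $|G|^{\cc}$ was known for compact groups, by an extension theorem of Tlas \cite{T} together with \cite{Z} (see \cite{Co}). Our main tool extends Tlas's theorem to t-complete groups.

The identity map and the $\cc$ endomorphisms of $\HEG$ show that n-slenderness does not govern the count for groups of size $\cc$. One may still ask whether $|G|$ and $2^{\cc}$ are the only values. We find all of the values. Let ${}^{\cc}\kappa$ be the product of $\cc$ copies of the discrete space $\kappa$.

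\begin{bigtheorem}\label{spectrum} Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$, for example $\kappa=\cc$. The numbers $|\Hom(\HEG,G)|$ for groups with $|G|=\kappa$ are precisely the cardinals $\lambda\geq\kappa$ such that ${}^{\cc}\kappa$ has a closed subset of cardinality $\lambda$. Each is attained by a group which receives no nontrivial homomorphism from $\HAG$.

Consequently the statement ``$|\Hom(\HEG,G)|\in\{|G|,2^{\cc}\}$ whenever $|G|\leq\cc$'' is independent of ZFC.
\end{bigtheorem}

For abelian groups of cardinality less than $\cc$, the only obstructions to n-slenderness are torsion and $\mathbb{Q}$ (\cite{Sa}, \cite[Theorem 3.3]{E1}). Conner, Corson and Kent recently showed that torsion-free residually finite groups of this size are n-slender \cite{CCK}. One might hope that torsion and $\mathbb{Q}$ always distinguish the two cases of the dichotomy. This is false whenever the continuum hypothesis fails, by the following theorem of ZFC.

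\begin{bigtheorem}\label{example} There is a torsion-free group of cardinality $\aleph_1$ in which no nontrivial element has roots of unbounded order, and onto which there are $2^{\cc}$ homomorphisms from $\HAG$.
\end{bigtheorem}

We do not decide whether a countable example exists, and Theorem \ref{spectrum} does not cover cardinals $\kappa>\cc$ with $\kappa^{\aleph_0}>\kappa$.

Background is collected in Section \ref{prelim}. Theorems \ref{images} and \ref{spectrum} are proved in Sections \ref{secA} and \ref{secB}. Section \ref{secC} gives the construction for Theorem \ref{example} and closes with two questions.
\end{section}

\begin{section}{Preparatory Results}\label{prelim}

A \emph{word} is a function from a totally ordered set to $\{a_n^{\pm1}\}_{n\in\omega}$ which takes each value finitely often. Words are considered up to order isomorphism, and $\equiv$ denotes identity of words. A \emph{subword} is the restriction to an interval, and a \emph{prefix} is the restriction to an initial interval. Deleting the letters of index at least $n$ gives an element $p_n(W)$ of the free group $\HEG_n$ on $a_0,\ldots,a_{n-1}$. A word is \emph{reduced} if no nonempty subword is killed by every $p_n$.

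We identify $\HEG$ with the set of reduced words. Any two reduced words can be written as $U\equiv U_1Q$ and $V\equiv Q^{-1}V_1$ with $U_1V_1$ reduced, and their product is $U_1V_1$ \cite[Theorem 1.4, Corollary 1.7]{E1}. The words using only letters of index at least $n$ form a retract $\HEG^n\simeq\HEG$. We have $\HEG=\HEG_n*\HEG^n$, and $\HEG^n$ maps onto $\HAG$. For an infinite set $S\subseteq\omega$, let $U_S$ be the product of the $a_n$ with $n\in S$, in increasing order.

Let $|W|_i$ be the number of occurrences of $a_i^{\pm1}$ in a reduced word $W$. Then $|W|_i=\sup_n|p_n(W)|_i$, since each of the finitely many nonempty subwords between consecutive occurrences survives under $p_n$ for large $n$. The maps $p_n$ identify $\HEG$ with the set of $(g_n)\in\varprojlim\HEG_n$ such that $\sup_n|g_n|_i<\infty$ for every $i$ (see \cite{MM}, \cite{E1}). We give $\HEG$ the topology induced from this inverse limit of discrete groups.

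\begin{lemma}\label{known} The following are known.
\begin{enumerate}
\item[(a)] Free groups are n-slender (\cite{Hi}, \cite{E1}).
\item[(b)] If $\phi:\HEG\to G$ and $|G|<\cc$, then $\phi(\HEG^n)$ is eventually constant \cite[Theorem 4.4]{CC2}.
\item[(c)] If $\phi:\HEG\to G_0*G_1$, then some $\phi(\HEG^n)$ lies in a conjugate of a factor \cite[Theorem 1.3]{E3}.
\item[(d)] Up to conjugation, every endomorphism of $\HEG$ is given by substituting words for the letters \cite[Corollary 2.11]{E2}. In particular there are $\cc$ endomorphisms, and all are continuous.
\end{enumerate}
\end{lemma}

As in \cite{T}, a subgroup of $\HEG$ is \emph{tame} if it is closed under taking subwords. The next lemma is the device by which homomorphisms are built in \cite[Section 3]{Co}.

\begin{lemma}\label{paste} Let $\mathcal{S}\subseteq\HEG$ be closed under subwords and inverses. Let $\theta$ map $\mathcal{S}$ to a group, with $\theta(V^{-1})=\theta(V)^{-1}$ and with $\theta(UV)=\theta(U)\theta(V)$ whenever the concatenation $UV$ is in $\mathcal{S}$. Then $\langle\mathcal{S}\rangle$ is tame and $\theta$ extends to a homomorphism on it.
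\end{lemma}

\begin{proof} By the multiplication rule, $\langle\mathcal{S}\rangle$ consists of the reduced finite concatenations $V_1\cdots V_r$ of members of $\mathcal{S}$. Assign to such a word the value $\theta(V_1)\cdots\theta(V_r)$. This is well defined because two decompositions have a common refinement. In a product of $U_1Q$ and $Q^{-1}V_1$ the values of $Q$ and $Q^{-1}$ cancel, so the extension is a homomorphism.
\end{proof}

\begin{lemma}\label{finite} A finitely generated subgroup $H\leq\HEG$ contains only finitely many prefixes of a given reduced word.
\end{lemma}

\begin{proof} We use a familiar Hopficity argument. The ranks of the free groups $p_n(H)$ are bounded and nondecreasing, so the surjections $p_{n+1}(H)\to p_n(H)$ are eventually isomorphisms. Hence some $p_n$ is injective on $H$. But $p_n$ takes only finitely many values on the prefixes of a word.
\end{proof}

\begin{lemma}\label{necessary} If $\phi(\HEG^n)=K$ for all $n\geq N$, then $K$ is t-complete.
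\end{lemma}

\begin{proof} Given a triangular system over $K$, lift the coefficients of $w_n$ to $\HEG^{N+n}$. Solve the image of the lifted system in $\HEG_m$ by putting $x_{n,m}=1$ for $n\geq m$ and substituting backwards. These solutions are compatible as $m$ varies. We have $|x_{n,m}|_i=0$ when $i<N+n$, so for fixed $i$ a downward induction on $n$ bounds $|x_{n,m}|_i$ independently of $m$. Thus the lifted system has a solution in $\HEG^N$, and we apply $\phi$ to it.
\end{proof}
\end{section}

\begin{section}{Theorem \ref{images}}\label{secA}

We first deduce the theorem from the following proposition, which for compact $K$ is due to Tlas \cite{T}.

\begin{proposition}\label{extend} If $K$ is t-complete and $P\leq\HEG$ is tame, then every homomorphism $\phi:P\to K$ extends to $\HEG$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{images}] As in \cite{Co}, fix a family $\Sigma$ of $\cc$ infinite subsets of $\omega$ with pairwise finite intersections. Let $K$ be t-complete. We claim that
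\begin{equation}\label{free}
\text{every function }\theta:\{a_n\}_{n\in\omega}\cup\{U_S\}_{S\in\Sigma}\to K\text{ extends to a homomorphism on }\HEG.
\end{equation}
Extend $\theta$ multiplicatively to finite words. If $U_S\equiv VV'$ with $V$ finite, put $\theta(V')=\theta(V)^{-1}\theta(U_S)$ and $\theta(V'^{-1})=\theta(V')^{-1}$. There is no conflict, because distinct $U_S$ have no common tail. Lemma \ref{paste} and Proposition \ref{extend} now give \eqref{free}.

Taking $\theta(a_n)=1$ for all $n$, we obtain $|K|^{\cc}$ homomorphisms from $\HAG$ to $K$. There cannot be more from $\HEG$, since $|\HEG|=\cc$. If $1<|K|\leq\cc$, split $\Sigma$ into two sets of size $\cc$, map the first onto $K$, and vary $\theta$ on the second. This gives $2^{\cc}$ surjections with any prescribed values on the $a_n$. Conversely, every quotient of $\HAG$ is t-complete by Lemma \ref{necessary}. This proves (1), and sorting homomorphisms by their images proves (2).

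Let $|G|<\cc$ and suppose that $\phi:\HEG\to G$ factors through no $p_n$. By Lemmas \ref{known}(b) and \ref{necessary}, $K=\phi(\HEG^N)$ is nontrivial and t-complete for some $N$. The image of $\phi$ is generated by $K$ and $\phi(a_0),\ldots,\phi(a_{N-1})$. There are $2^{\cc}$ surjections $\HEG^N\to K$ which agree with $\phi$ on the letters, and each combines with $\phi\upharpoonright\HEG_N$ to give a homomorphism with the same image as $\phi$.

If $G$ is generated by a nontrivial t-complete subgroup $K$ and $N$ further elements, send the basis of $\HEG_N$ to these elements and map $\HEG^N$ onto $K$ in $2^{\cc}$ ways. Otherwise, by the preceding paragraph, every surjection factors through some $p_n$. Such surjections exist only if $G$ is finitely generated, and then they are countable in number.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}] By Zorn's Lemma it suffices to extend $\phi$ to a tame subgroup containing a given $W\neq1$. Let $C\subseteq\HEG$ be the set of prefixes of $W$, with its natural complete total order. The subwords of $W^{\pm1}$ are the elements $s^{-1}t$ with $s,t\in C$. We shall find $c:C\to K$ such that for all $s,t\in C$,
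\begin{enumerate}
\item[(i)] $c(s)^{-1}c(t)$ depends only on $s^{-1}t$;
\item[(ii)] $c(s)^{-1}c(t)=\phi(s^{-1}t)$ if $s^{-1}t\in P$.
\end{enumerate}
Lemma \ref{paste}, applied to $P\cup\{s^{-1}t\mid s,t\in C\}$, will then finish the proof.

For $g\in\HEG$ let $C_g=\{s\in C\mid gs\in C\}$. If $s,t\in C_g$ then the reduced words $s^{-1}t$ and $(gs)^{-1}(gt)$ are identical, so $g$ carries the interval between $s$ and $t$ onto that between $gs$ and $gt$. Hence $C_g$ is an interval. Call $g$ an \emph{overlap} if $|C_g|>1$. Let $E_0$ be the countable set of prefixes which end just before or just after a letter of $W$. It meets every interval having more than one point, and every overlap lies in $E_0E_0^{-1}$.

Let $H$ be the countable group generated by $W$, $E_0$, and the infima and suprema of the intervals $C_g$ for all overlaps $g$. Write $H$ as an increasing union of finitely generated subgroups $H_n$ containing $W$, and put $E=H\cap C$.

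We first define $c$ on $E$. An \emph{$n$-atom} is a nontrivial element of $H_n$ having no prefix in $H_n$ except $1$ and itself. By Lemma \ref{finite}, each element of $H_n$ is uniquely a finite concatenation of $n$-atoms, and this decomposition respects inversion. Let $B_n$ be the finite set of $n$-atoms in the decompositions of $W^{\pm1}$. For $V\in B_n\cap P$ put $x_{n,V}=\phi(V)$. For each pair $\{V,V^{-1}\}\subseteq B_n\setminus P$ introduce an unknown $x_{n,V}=x_{n,V^{-1}}^{-1}$ and the equation
$$x_{n,V}=x_{n+1,V_1}\cdots x_{n+1,V_r},$$
where $V\equiv V_1\cdots V_r$ is the decomposition into $(n+1)$-atoms. When $V\in P$ this equation holds automatically, by tameness. Listing the unknowns by increasing $n$ gives a triangular system, which we solve in $K$. For $s\in E$ let $c(s)$ be the product of the $x_{n,V}$ along the $n$-atoms of $s$, for any $n$ with $s\in H_n$. For $s,t\in E$ and large $n$, the element $c(s)^{-1}c(t)$ is the corresponding product along $s^{-1}t$. Thus (i) and (ii) hold on $E$.

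By (i), for an overlap $g$ the element $k_g=c(gs)c(s)^{-1}$ is the same for all $s\in C_g\cap E$. If $s\in C_g\setminus E$, then $gs\notin E$ and $C_g$ has points on both sides of $s$. If also $gs\in C_{g'}$ for an overlap $g'$, then $C_{g^{-1}}\cap C_{g'}$ has more than one point and so meets $E$. It follows that $g'g$ is an overlap and $k_{g'g}=k_{g'}k_g$. In particular ``$s's^{-1}$ is an overlap'' is an equivalence relation on $C\setminus E$.

Select $s_0$ from each class. If $e^{-1}s_0\in P$ for some $e\in E$, put $c(s_0)=c(e)\phi(e^{-1}s_0)$, which is independent of $e$ by (ii) on $E$. Otherwise put $c(s_0)=1$. On the rest of the class put $c(gs_0)=k_gc(s_0)$. Now $c(gs)=k_gc(s)$ for every overlap $g$ and every $s\in C_g$. This gives (i), because $s^{-1}t=s'^{-1}t'\neq1$ implies that $g=s's^{-1}$ is an overlap with $s,t\in C_g$.

For (ii), insert a point of $E$ between $s$ and $t$. By tameness it is enough to treat $t\in E$ and $s=gs_0\notin E$. Since $C_{g^{-1}}$ has points on both sides of $s$, it contains some $e\in E$ between $s$ and $t$. Then $s_0^{-1}(g^{-1}e)=s^{-1}e\in P$, so
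$$c(s)^{-1}c(e)=c(s_0)^{-1}c(g^{-1}e)=\phi(s^{-1}e).$$
Multiplying by $c(e)^{-1}c(t)=\phi(e^{-1}t)$ gives (ii).
\end{proof}
\end{section}

\begin{section}{Theorem \ref{spectrum}}\label{secB}

Again we reduce the theorem to a proposition.

\begin{proposition}\label{realize} Let $\kappa=\kappa^{\aleph_0}$ be infinite and let $X\subseteq{}^{\cc}\kappa$ be closed with $|X|\geq\kappa$. There is a group $G$ with $|G|=\kappa$, $|\Hom(\HEG,G)|=|X|$ and $|\Hom(\HAG,G)|=1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{spectrum}] For any discrete group $G$, the set $\Hom(\HEG,G)$ is closed in the product space of all functions $\HEG\to G$. It has at least $|G|$ elements, because $\HEG$ maps onto $\mathbb{Z}$. Proposition \ref{realize} gives the converse.

If $2^{\cc}=\cc^+$, the statement in quotation marks holds trivially for $|G|=\cc$, and it holds for smaller groups by \cite{Co}. On the other hand, by Easton's theorem \cite[Theorem 15.18]{J} it is consistent that $2^{\aleph_0}=\aleph_2$, $2^{\aleph_1}=\aleph_3$ and $2^{\aleph_2}=\aleph_4$. Then ${}^{\cc}\cc$ contains a closed copy of ${}^{\omega_1}2$, so some group of size $\cc$ receives exactly $\aleph_3$ homomorphisms.
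\end{proof}

The group $G$ will contain one copy of $\HEG$ for each point of $X$, obtained by inserting markers into words. Let $\Omega$ be the set of classes $[S]$ of infinite subsets of $\omega$ modulo finite difference. For an endomorphism $\psi$ of $\HEG$, let $J(\psi)$ be the set of those $[S]$ such that $U_S$ is a subword of an element of $\psi(\HEG)$.

\begin{lemma}\label{colour} There is a surjection $\chi:\Omega\to\cc$ such that, for every endomorphism $\psi$, either $J(\psi)$ is countable or $\chi(J(\psi))=\cc$.
\end{lemma}

\begin{proof} The set $\HEG$ is Borel in the Polish group $\varprojlim\HEG_n$, the functions $|\cdot|_i$ are Borel, and $\psi$ is continuous. The word $U_S$ is a subword of $\psi(W)$ exactly when there are $V,V'\in\HEG$ with $\psi(W)=VU_SV'$ and $|\psi(W)|_i=|V|_i+|U_S|_i+|V'|_i$ for all $i$. The set of $S$ for which such $W,V,V'$ exist is therefore analytic. By the perfect set theorem \cite[Theorem 11.18]{J}, $J(\psi)$ is countable or has cardinality $\cc$.

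Now use Bernstein's diagonal argument. There are $\cc$ pairs $(\psi,\alpha)$ with $|J(\psi)|=\cc$ and $\alpha<\cc$. By recursion choose distinct elements $\gamma_{\psi,\alpha}\in J(\psi)$ and put $\chi(\gamma_{\psi,\alpha})=\alpha$. Define $\chi$ arbitrarily elsewhere. It is onto since $J(\mathrm{id})=\Omega$.
\end{proof}

Besides the letters $a_n^{\pm1}$, take symbols $m_{\gamma,\xi}^{\pm1}$ for $\gamma\in\Omega$ and $\xi<\kappa$, called \emph{markers}. A \emph{marked word} is a function from a countable total order to letters and markers such that
\begin{itemize}
\item each letter occurs finitely often;
\item each subword containing no letter is finite;
\item there is no subword $VV^{-1}$ with $V$ nonempty.
\end{itemize}
The last condition is local: if it fails, it fails on every interval extending to both sides of the middle of $VV^{-1}$.

An isomorphism between prefixes of two marked words must match the $j$th occurrence of a letter with its $j$th occurrence, and this determines it on the finite runs of markers. So all such isomorphisms are compatible, and two marked words have a longest common prefix. We multiply marked words by maximal cancellation, as is done for other kinds of infinite words (see \cite{KMS}). By locality the result is a marked word. Associativity is checked as in a free group, according to whether the two cancelled parts of the middle factor overlap. Cancelling $g$ against itself writes each $g\neq1$ as $VhV^{-1}$ with $h$ nonempty and \emph{cyclically reduced}, meaning that $hh$ is a marked word. In particular the group of marked words is torsion-free.

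For $x\in X$ and $W\in\HEG$ define $W^x$ as follows. At each cut of $W$ immediately preceded by a subword $U_S$, insert the marker $m_{[S],x(\chi[S])}$. At each cut immediately followed by a subword $U_S^{-1}$, insert the inverse of that marker. If both rules apply at one cut, the inverse marker comes second; the two classes are then distinct, as $W$ is reduced. Only countably many cuts are affected, so $W^x$ is a marked word. This operation respects concatenation and inversion. By Lemma \ref{paste} it is an isomorphism from $\HEG$ onto a subgroup $H_x$, whose inverse deletes the markers.

Let $\ell(g)$ be the least number of pieces into which a marked word $g$ can be cut, each piece being a single marker or a subword of some $W^x$. Put
$$G=\{g\mid \ell(g)<\infty\}.$$
The function $\ell$ is subadditive, symmetric, and does not increase on passing to subwords. Thus $G$ is a group closed under subwords, and $|G|=\kappa$ because $\kappa^{\aleph_0}=\kappa$. Cutting words at the letters of index less than $j$ shows that $G=\HEG_j*G^j$, where $G^j$ consists of the elements omitting these letters. Call $h\in G$ \emph{long} if it is cyclically reduced, contains a letter, and $\ell(h^r)\to\infty$.

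\begin{lemma}\label{nolong} For each $\phi:\HEG\to G$ there is an $n$ such that $\phi(\HEG^n)$ contains no conjugate of a long element.
\end{lemma}

\begin{proof} Suppose not. We choose $0=n_0<n_1<\cdots$ and $c_s\in\HEG^{n_s}$. Given $n_s$ and $p=\phi(c_0\cdots c_{s-1})$, take $w\in\HEG^{n_s}$ with $\phi(w)=vhv^{-1}$ and $h$ long. Take $j$ with $h\notin G^j$. By Lemma \ref{known}(a) and (c) there are $n_{s+1}>n_s$ and $g\in G$ with $\phi(\HEG^{n_{s+1}})\leq gG^jg^{-1}$. Let $b$ be the number of occurrences in $v^{-1}g$ of letters of index less than $j$. Put $c_s=w^r$, where $r>b+1$ is so large that
$$\ell(h^{r-b-1})>s+\ell(v^{-1}p^{-1})+\ell(g).$$

Let $z=c_0c_1c_2\cdots\in\HEG$. With the notation of stage $s$, there is $u\in G^j$ such that
$$v^{-1}p^{-1}\phi(z)g=h^r(v^{-1}gu).$$
The factor $v^{-1}gu$ has at most $b$ occurrences of letters of index less than $j$, so $h^{r-b-1}$ survives as a prefix of the right side. Hence $\ell(\phi(z))>s$ for every $s$, a contradiction.
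\end{proof}

\begin{lemma}\label{consistent} For each $\phi:\HEG\to G$ there is a conjugate $K$ of some $\phi(\HEG^n)$ such that every finite subset of $K$ lies in some $H_x$.
\end{lemma}

\begin{proof} Let $K=\phi(\HEG^n)$ be as in Lemma \ref{nolong}. We may assume $K\neq1$.

Suppose first that no element of $K$ has a letter in its cyclic reduction. After conjugating, $K$ contains a nontrivial cyclically reduced word $k$ of markers. If $g\in K$ contained a letter, then for large $r$ the element $k^rgk^r$ would be cyclically reduced and contain a letter, since $g$ begins and ends with only finitely many markers. So $K$ lies in the free group on the markers. By Lemma \ref{known}(a) it becomes trivial when $n$ is increased.

Otherwise, after conjugating, $K$ contains a cyclically reduced word $k$ beginning with a letter $a_i^{\pm1}$. View $G$ as an HNN extension over the trivial group with stable letter $a_i$. Then $k$ is hyperbolic on the Bass--Serre tree. Edge stabilizers are trivial, so an element carrying one end of the axis of $k$ to the other would reflect the axis and have order two. There is no such element. Hence for each $g\in G$ the cancellation in $k^rgk^r$ is bounded, and this word begins and ends with $k$ when $r$ is large.

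Given $g_1,\ldots,g_q\in K$, choose such words $h_t=k^rg_tk^r$. The concatenation $h\equiv kh_1\cdots h_q$ is cyclically reduced and lies in $K$. It is not long, so $\ell$ is bounded on its powers, and therefore $hh$ is a subword of some $W^x$. A subword of $W^x$ which begins with a letter and is immediately followed by a letter has the form $V^x$. Thus $k,h_1,\ldots,h_q$ lie in $H_x$, and so do $g_1,\ldots,g_q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}] The homomorphisms $W\mapsto W^x$ are distinct because $\chi$ is onto. So there are at least $|X|$ homomorphisms.

Conversely, given $\phi$, take $n$ and $K=g^{-1}\phi(\HEG^n)g$ as in Lemma \ref{consistent}. Deleting markers is an injective homomorphism $K\to\HEG$. Retracting onto $\HEG^n$, applying $g^{-1}\phi(\cdot)g$ and deleting markers gives an endomorphism $\psi$ of $\HEG$. Let $\sigma$ be the set of pairs $(\chi(\gamma),\xi)$ such that $m_{\gamma,\xi}$ occurs in an element of $K$. Every finite subset of $\sigma$ is contained in a member of $X$, so $\sigma$ is a function. Its domain is $\chi(J(\psi))$. By Lemma \ref{colour}, either $\sigma$ is countable or its domain is $\cc$. In the latter case $\sigma\in X$, since $X$ is closed.

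Now $\phi$ is determined by $n$, $g$, $\psi$, $\sigma$ and $\phi(a_0),\ldots,\phi(a_{n-1})$. There are at most $\kappa\cdot\cc\cdot(\kappa^{\aleph_0}+|X|)=|X|$ choices for these.

Finally, if $\phi$ factors through $\HAG$, then its whole image is conjugate to $K$ and so is residually free. By Lemma \ref{known}(a) the group $\HAG$ has no nontrivial free quotient, so $\phi$ is trivial.
\end{proof}
\end{section}

\begin{section}{Small groups without divisibility}\label{secC}

A \emph{scale} on a group is a conjugation invariant function $\|\cdot\|$ with values in $\omega$ such that $\|g^n\|=|n|\,\|g\|$, and $\|g\|>0$ for $g\neq1$. A group with a scale is torsion-free, and $g$ can have an $n$th root only if $n$ divides $\|g\|$.

\begin{proposition}\label{step} Every nontrivial countable group $A$ with a scale is a proper subgroup of a countable group $A^+$, with a scale extending that of $A$, in which every triangular system over $A$ has a solution.
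\end{proposition}

\begin{proof}[Proof of Theorem \ref{example}] Put $A_0=\mathbb{Z}$ and $A_{\alpha+1}=A_\alpha^+$, and take unions at limit ordinals. The group $A_{\omega_1}$ has cardinality $\aleph_1$ and carries a scale. The coefficients of any triangular system lie in some countable $A_\alpha$, so $A_{\omega_1}$ is t-complete. Section \ref{secA} gives $2^{\cc}$ surjections onto it from $\HAG$.
\end{proof}

There are $\cc$ systems over $A$. We shall solve them along the branches of a countable tree of groups, and the work lies in making the scales agree. We use the language of \cite{Se}.

\begin{lemma}\label{amalgam} If scales on $P$ and $Q$ agree on a common subgroup $C$, then they extend to a scale on $P*_CQ$.
\end{lemma}

\begin{proof} An element fixing a vertex of the Bass--Serre tree is conjugate into $P$ or $Q$, and receives the value it has there. This does not depend on the vertex, because the fixed set is connected and the scales agree on $C$. Every other element receives its translation length.
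\end{proof}

Fix $A$. From now on ambient groups contain $A$ and homomorphisms are the identity on $A$. A group is \emph{$A$-free} if it is $A*F$ with $F$ free of finite rank. It is \emph{locally $A$-free} if each finite subset lies in an $A$-free subgroup. A subgroup $D\leq H$ is \emph{compressed of rank $k$} if it is generated by $A$ and $k$ elements, and lies in no subgroup of $H$ generated by $A$ and fewer elements. Every finite subset of $H$ lies in a compressed subgroup.

An $A$-free group $H=A*F$ acts on a tree $T$ with vertex set $H/A$ and one free orbit of edges for each basis element of $F$. For $A\leq D\leq H$, let $T_D$ be the smallest $D$-invariant subtree containing the vertex $A$. For a group acting on a graph $Y$ with finite quotient, let $e(Y)$ count the orbits of edges, let $v(Y)$ count the orbits of vertices with trivial stabilizer, and put $\rho(Y)=e(Y)-v(Y)$.

Suppose $D$ is compressed of rank $k$ in $H$ and $D\leq D'\leq H$. Let $D'$ act with finite quotient on a connected graph $Y$ which maps equivariantly to $T$ and has a vertex fixed by $A$. Then
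\begin{equation}\label{euler}
\rho(Y)\geq k.
\end{equation}
Indeed, $D'$ is generated by the vertex stabilizers along a lifted spanning tree of $Y/D'$ and one element for each remaining edge. One of these stabilizers is $A$, and each other nontrivial one lies in a conjugate of $A$. Using the conjugating elements in their place, we see that $D'$ lies in a subgroup generated by $A$ and $\rho(Y)$ elements.

\begin{lemma}\label{compressed} Let $D=\langle A,y_1,\ldots,y_k\rangle$ be compressed of rank $k$ in an $A$-free group $H$. Then $\rho(T_D)=k$, and the nontrivial vertex groups of $T_D/D$ other than $A$ are infinite cyclic and number at most $k$. Moreover $D=A*F(y_1,\ldots,y_k)$.
\end{lemma}

\begin{proof} The action on $T_D$ gives $D=A*B_1*\cdots*B_s*F_r$, with the $B_i$ nontrivial vertex groups, $F_r$ free of rank $r$, and $r+s=\rho(T_D)\geq k$. Killing $A$ and applying Grushko's theorem gives $r+\sum_i\operatorname{rank}B_i\leq k$. So $r+s=k$ and the $B_i$ are cyclic. They are infinite because $A$ is torsion-free. Thus $D$ is $A$-free of rank $k$.

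Let $N$ be the kernel of the surjection $A*F_k\to D$ given by the $y_i$. It acts freely on the tree of $A*F_k$. The quotient graph has boundary map $(\mathbb{Z}D)^k\to\mathbb{Z}[D/A]$, whose image is the augmentation kernel. That kernel is itself isomorphic to $(\mathbb{Z}D)^k$, as one sees from the tree of $D$. By Kaplansky's theorem \cite{K}, a surjective endomorphism of a finitely generated free $\mathbb{Z}D$-module is injective. So the quotient graph is a tree and $N=1$.
\end{proof}

\begin{lemma}\label{limit} A direct limit $L$ of a sequence of locally $A$-free groups is locally $A$-free, and its compressed subgroups are $A$-free.
\end{lemma}

\begin{proof} Let $\langle A,y_1,\ldots,y_k\rangle$ be compressed of rank $k$ in $L$. Any relation among these generators holds for suitable lifts in an $A$-free subgroup of some term. The lifts generate a compressed subgroup there, so the relation is trivial by Lemma \ref{compressed}.
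\end{proof}

The next lemma is a relative form of results of Baumslag \cite{B} and Louder \cite[Theorem 1.2]{L} on adjoining roots. We prove the version needed by counting cycles in fibres, in the manner of Louder and Wilton \cite{LW}.

\begin{lemma}\label{roots} Let $D$ be compressed of rank $k$ in an $A$-free group $H$. Let $\langle u_1\rangle,\ldots,\langle u_m\rangle$ be maximal cyclic subgroups of $D$, pairwise nonconjugate in $D$, such that each $u_i$ is hyperbolic on $T$ and is a proper power in $H$. Then $m\leq k$, and each quotient $D/\langle\langle u_i\rangle\rangle$ is $A$-free.
\end{lemma}

\begin{proof} We show that if $m\geq1$, then some edge of $T_D/D$ is crossed exactly once, in total, by the loops $u_1,\ldots,u_m$. This suffices. Applied to all nonempty subfamilies, it shows that the $u_i$ are linearly independent in $H_1(D/\langle\langle A\rangle\rangle;\mathbb{F}_2)\simeq\mathbb{F}_2^k$. Applied to $u_i$ alone, it shows that $D/\langle\langle u_i\rangle\rangle$ is the fundamental group of the graph of groups with that edge deleted. This group is $A$-free by Lemma \ref{compressed}.

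The stabilizer in $H$ of the axis $\lambda_i$ of $u_i$ is a cyclic group $Z_i$, which properly contains $Z_i\cap D=\langle u_i\rangle$. Let $D'=\langle D,Z_1,\ldots,Z_m\rangle$. Form a simple bipartite graph $\NN$ whose vertices are the cosets $gD$ and the lines $g\lambda_i$, for $g\in D'$, with $gD$ joined to $g\lambda_i$. It is connected, and each line has degree at least two. By the hypotheses on the $\langle u_i\rangle$, its edge set is $\bigsqcup_iD'/\langle u_i\rangle$.

For a vertex or edge $c$ of $T$, let $\NN_c$ be the subgraph spanned by the cosets with $c\subseteq gT_D$ and the lines containing $c$. A line in $\NN_c$ has all its neighbours in $\NN_c$. If $p$ is an endpoint of an edge $f$ of $T$, then $\NN_f\subseteq\NN_p$. Each edge of $\NN_p$ lies in $\NN_f$ for exactly two edges $f$ at $p$, namely the two directions in which its line leaves $p$.

Let $Y_0$ be the disjoint union of the trees $gT_D$ and the lines. Let $Y$ be obtained by gluing each line to the trees adjacent to it in $\NN$. The cells of $Y_0$ over $c$ are the vertices of $\NN_c$, and the cells of $Y$ over $c$ are the components of $\NN_c$. Lines contribute zero to $\rho$, so $\rho(Y_0)=k$. Since $Y$ is connected, \eqref{euler} gives $\rho(Y)\geq k$.

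Let $\Lambda$ be the sum of the translation lengths of the $u_i$. The group $D'$ acts freely, with $\Lambda$ orbits, on the edges of $\bigsqcup_p\NN_p$ and on the edges of $\bigsqcup_f\NN_f$. Each $\NN_f$ is finite. Summing first Betti numbers over the $D'$-orbits of edges $f$ gives
$$\beta:=\sum_f b_1(\NN_f)=\Lambda-e(Y_0)+e(Y).$$

Next choose an invariant forest $B\subseteq\bigsqcup_p\NN_p$, working on one component from each orbit. A component with trivial stabilizer is finite, and we take a spanning tree. If a component has a vertex with nontrivial stabilizer, take a spanning forest of its quotient with one such vertex in each tree, and lift it. If a component has a nontrivial stabilizer acting freely, lift a spanning tree of its quotient together with one edge that closes a loop with nontrivial monodromy. This lift is a forest because $D'$ is torsion-free. In all, $B$ has $v(Y_0)-v(Y)$ orbits of edges. So the number $\nu$ of orbits of edges outside $B$ satisfies
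$$\beta-\nu=\rho(Y)-\rho(Y_0)\geq0.$$

For an oriented edge $f$ of $T$ starting at $p$, regard $\NN_f$ as a subgraph of $\NN_p$. Then $b_1(\NN_f)$ is at most the number of edges of $\NN_f$ outside $B$. Summing over orbits of oriented edges gives $2\beta\leq2\nu$. Hence equality holds throughout, and $B\cap\NN_f$ is always a maximal forest in $\NN_f$.

It follows that each edge of $\NN_p$ outside $B$ closes a unique circuit with $B$, and this circuit lies in $\NN_f$ for both directions $f$ of that edge. So all lines on this circuit leave $p$ in the same pair of directions. An arbitrary circuit $z$ in $\NN_p$ is a sum modulo $2$ of such circuits, and those with different pairs of directions have no edge in common. Therefore all lines on $z$ leave $p$ in the same two directions. Repeating the argument at the neighbouring vertices, and so on, shows that these lines coincide. This is impossible, since $\NN$ is simple and bipartite.

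Thus every $\NN_f$ is a finite forest. For $f\subseteq\lambda_1$ it has an edge, and hence a vertex of degree one, which must be a coset $gD$. Then $g^{-1}f$ lies on exactly one of the lines $d\lambda_i$ with $d\in D$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}] In an $A$-free group, an element not conjugate into $A$ has infinite cyclic centralizer and lies in a unique maximal cyclic subgroup. Call a scale on an $A$-free group \emph{admissible} if it extends the scale of $A$ and takes the value $1$ on the generators of all but finitely many conjugacy classes of these maximal cyclic subgroups. There are countably many admissible scales on each $A$-free group.

Consider all finite chains $A=E_0\leq E_1\leq\cdots\leq E_n$ of $A$-free groups with compatible admissible scales. Up to isomorphism over $A$ there are countably many, since each inclusion is determined by finitely many elements. List them so that every chain comes after its initial segments. Starting from $A$, for each chain in turn amalgamate $E_n$ along the copy of $E_{n-1}$ attached for its initial segment. The union $A^+$ is countable, contains $A*\mathbb{Z}$, and has a scale by Lemma \ref{amalgam}. The union of any infinite chain of this kind embeds in $A^+$ over $A$. It remains to solve a given triangular system in such a union.

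The group generated by $A$ and the $x_n$, subject to the equations $x_n=w_n$, is a direct limit of $A$-free groups: the first $n$ equations merely eliminate $x_0,\ldots,x_{n-1}$. By Lemma \ref{limit} and Zorn's Lemma it has a locally $A$-free quotient $L$ with no proper locally $A$-free quotient. Here we use that a chain of normal subgroups in a countable group has a countable cofinal subchain. Write $L$ as an increasing union of compressed subgroups $D_n$ with $D_0=A$. These are $A$-free.

Suppose $u\in L$ is not conjugate into $A$. For large $n$ its centralizer in $D_n$ is a maximal cyclic subgroup $\langle t_n\rangle$. If the union of these subgroups were not cyclic, every $t_n$ would be a proper power in a later $D_j$. By Lemma \ref{roots} each $D_n/\langle\langle t_n\rangle\rangle$ would be $A$-free, and their direct limit would be a proper locally $A$-free quotient of $L$. So the centralizer of $u$ in $L$ is cyclic. It is also the centralizer of each nontrivial power of $u$. Define $\|u\|$ to be the index of $\langle u\rangle$ in it. On conjugates of elements of $A$ use the given scale; this is well defined because elements of $A$ which are conjugate in $L$ are conjugate in $A$. We obtain a scale on $L$.

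Let $D_n$ have rank $k$, and let $\langle u\rangle$ be a maximal cyclic subgroup of $D_n$ which is not conjugate into $A$ within $D_n$. If $\|u\|\neq1$, then either $u$ is conjugate into $A$ in $L$, or it is not and is a proper power in $L$. Any finitely many instances are witnessed in a single $H=D_j$. So there are at most $k$ conjugacy classes of the first kind by Lemma \ref{compressed}, and at most $k$ of the second by Lemma \ref{roots}. The scale on each $D_n$ is therefore admissible. Hence $L$ embeds in $A^+$ over $A$, and the system has a solution there.
\end{proof}

By Theorem \ref{images}, the problem mentioned in \cite{Co} of whether a countable group without torsion or $\mathbb{Q}$ must be n-slender is equivalent to the first question below. Our construction does not answer it, since it takes $\omega_1$ steps to capture the coefficients of every system.

\begin{question} Does every nontrivial countable t-complete group contain torsion or a copy of $\mathbb{Q}$?
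\end{question}

\begin{question} Which values does $|\Hom(\HEG,G)|$ take when $\cc<|G|<|G|^{\aleph_0}$?
\end{question}
\end{section}

\begin{thebibliography}{CHM}

\bibitem[B]{B} G. Baumslag, \emph{Residual nilpotence and relations in free groups}, J. Algebra 2 (1965), 271--282.

\bibitem[CC1]{CC1} J. Cannon, G. Conner, \emph{The combinatorial structure of the Hawaiian earring group}, Topology Appl. 106 (2000), 225--271.

\bibitem[CC2]{CC2} J. Cannon, G. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. 153 (2006), 2648--2672.

\bibitem[CCK]{CCK} G. Conner, S. Corson, C. Kent, \emph{Homomorphisms from topological groups to inverse limits}, arXiv:2607.01411.

\bibitem[CHM]{CHM} G. Conner, W. Hojka, M. Meilstrup, \emph{Archipelago groups}, Proc. Amer. Math. Soc. 143 (2015), 4973--4988.

\bibitem[CS]{CS} G. Conner, K. Spencer, \emph{Anomalous behavior of the Hawaiian earring group}, J. Group Theory 8 (2005).

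\bibitem[Co]{Co} S. Corson, \emph{The number of homomorphisms from the Hawaiian earring group}, arXiv:1801.09505.

\bibitem[E1]{E1} K. Eda, \emph{Free $\sigma$-products and noncommutatively slender groups}, J. Algebra 148 (1992), 243--263.

\bibitem[E2]{E2} K. Eda, \emph{Free $\sigma$-products and fundamental groups of subspaces of the plane}, Topology Appl. 84 (1998), 283--306.

\bibitem[E3]{E3} K. Eda, \emph{Atomic property of the fundamental groups of the Hawaiian earring and wild locally path-connected spaces}, J. Math. Soc. Japan 63 (2011), 769--787.

\bibitem[HH]{HH} W. Herfort, W. Hojka, \emph{Cotorsion and wild homology}, Israel J. Math. 221 (2017), 275--290.

\bibitem[Hi]{Hi} G. Higman, \emph{Unrestricted free products and varieties of topological groups}, J. London Math. Soc. 27 (1952), 73--81.

\bibitem[J]{J} T. Jech, Set Theory, third millennium edition, Springer, Berlin, 2003.

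\bibitem[K]{K} I. Kaplansky, Fields and Rings, University of Chicago Press, Chicago, 1969.

\bibitem[KMS]{KMS} O. Kharlampovich, A. Myasnikov, D. Serbin, \emph{Actions, length functions, and non-Archimedean words}, arXiv:1211.3207.

\bibitem[L]{L} L. Louder, \emph{Krull dimension for limit groups III: Scott complexity and adjoining roots to finitely generated groups}, arXiv:math/0612222.

\bibitem[LW]{LW} L. Louder, H. Wilton, \emph{Negative immersions for one-relator groups}, arXiv:1803.02671.

\bibitem[MM]{MM} J. Morgan, I. Morrison, \emph{A van Kampen theorem for weak joins}, Proc. London Math. Soc. 53 (1986), 562--576.

\bibitem[Sa]{Sa} E. S\c{a}siada, \emph{Proof that every countable and reduced torsion-free abelian group is slender}, Bull. Acad. Polon. Sci. 7 (1959), 143--144.

\bibitem[Se]{Se} J.-P. Serre, Trees, Springer, Berlin, 1980.

\bibitem[T]{T} T. Tlas, \emph{Big free groups are almost free}, Int. J. Algebra Comput. 25 (2015); arXiv:1312.4750.

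\bibitem[Z]{Z} A. Zastrow, \emph{The non-abelian Specker group is free}, J. Algebra 229 (2000), 55--85.

\end{thebibliography}
\end{document}
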